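# On the Onsager–Machlup function and the most probable paths of reflected diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability that a normally reflected diffusion stays within distance $\varepsilon$ of a curve which meets the boundary. For curves of finite energy lying in the boundary we obtain the exact asymptotics. It contains a new exponent of order $1/\varepsilon$, governed by the mean curvature and the normal drift, and an explicit boundary Onsager–Machlup function. For curves which also enter the interior we express the leading correction through the first Dirichlet eigenvalue of two overlapping balls. As an application we show that a reflected diffusion has no most probable path in the small-ball sense.

## 1. Introduction

The question of how likely a diffusion is to follow a prescribed curve goes back to Onsager and Machlup [17]. For the diffusion generated by $\frac12\Delta+b$ on a $d$-dimensional Riemannian manifold without boundary, it was answered by Takahashi and Watanabe [19] and by Fujita and Kotani [8]. They proved that the probability $p_\varepsilon(\phi)$ of staying within distance $\varepsilon$ of a smooth curve $\phi$ during $[0,T]$ satisfies
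$$
p_\varepsilon(\phi)=C_d\exp\Big\{-\frac{\lambda T}{\varepsilon^2}-\int_0^TL(\phi_t,\dot\phi_t)\,dt+o(1)\Big\},\tag{1.1}
$$
where
$$
L(x,v)=\tfrac12|v-b(x)|^2+\tfrac12\operatorname{div}b(x)-\tfrac1{12}R(x).
$$
Here $\lambda$ is the first Dirichlet eigenvalue of $-\frac12\Delta$ in the unit ball and $R$ is the scalar curvature. The divergent term does not depend on $\phi$, and so the minimizers of $\int L$ are regarded as the most probable paths. The formula has been extended to pinned diffusions [9], less regular curves [18, 20], other norms [4], time-dependent metrics [5] and, very recently, degenerate diffusions with multiplicative noise [11].

Our subject is the same question for a diffusion kept in a domain $D$ by normal reflection. For curves which avoid $\partial D$, formula (1.1) is unchanged. Large deviations for reflected diffusions have been known since Anderson and Orey [2], but they concern vanishing noise and tubes of fixed radius. On the analytic side, Lamboley and Sicbaldi [14] studied the first mixed Dirichlet–Neumann eigenvalue of small half-balls at rest, and found that the mean curvature determines where extremal domains lie.

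To our knowledge, however, no counterpart of (1.1) is known for curves which meet the boundary. The proofs of (1.1) identify every cross-section of the tube with one Euclidean ball and use its symmetry. At the boundary the cross-section is cut by a curved reflecting wall, and this changes the divergent part of the exponent.

Our first result, Theorem 2.1, gives the exact asymptotics for every curve of finite energy in $\partial D$:
$$
p_\varepsilon(\phi)=C_d\exp\Big\{-\frac{\lambda T}{\varepsilon^2}+\frac{m}{8\varepsilon}\int_0^T\big(H-4\langle b,n\rangle\big)(\phi_t)\,dt-\int_0^T\big(L(\phi_t,\dot\phi_t)+Q(\phi_t)\big)dt+o(1)\Big\}.
$$
Here $H$ is the mean curvature, $n$ is the inward normal, $m>0$ depends only on $d$, and $Q$ is an explicit quadratic expression in $\langle b,n\rangle$ and the second fundamental form.

Our second result, Theorem 3.1, covers all curves of finite energy in $\bar D$. For a curve which both meets the boundary and leaves it, we estimate $\log p_\varepsilon(\phi)$ and do not obtain an equivalent of $p_\varepsilon(\phi)$ itself. A contact of order $k$ turns out to multiply the probability by $\exp\{(c+o(1))\varepsilon^{1/k-2}\}$, with an explicit $c>0$. We deduce that most probable paths do not exist.

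We now fix the setting. Let $M$ be a smooth complete Riemannian manifold of dimension $d\ge2$, for instance $\mathbb R^d$, with distance $\rho$ and closed balls $B(x,r)$. Let $D\subset M$ be a relatively compact connected open set with smooth nonempty boundary, and put $\delta(x)=\rho(x,\partial D)$. The second fundamental form $\mathrm{II}$ of $\partial D$ is taken positive for a Euclidean ball, and $H=\operatorname{tr}\mathrm{II}$.

Given a smooth vector field $b$, let $X$ be the diffusion on $\bar D$ with generator $\frac12\Delta+b$ and normal reflection. This includes all smooth elliptic diffusions with conormal reflection. For a continuous curve $\phi:[0,T]\to\bar D$ set
$$
p_\varepsilon(\phi):=\mathbf P_{\phi_0}\Big(\sup_{t\le T}\rho(X_t,\phi_t)\le\varepsilon\Big).
$$
The curve has finite energy if it is absolutely continuous and $\int_0^T|\dot\phi_t|^2dt<\infty$.

Let $U$ be the open unit ball of $\mathbb R^d$. Write $z=(z',z_d)$, $U^+=U\cap\{z_d>0\}$ and $\Gamma=U\cap\{z_d=0\}$. Let $\mathbb H=L^2(U^+)$, with inner product $(\cdot,\cdot)$. Let $\mathbb V$ be the space of functions in $W^{1,2}(\{z_d>0\})$ which vanish outside $U$. By even reflection, the restrictions of functions in $C_c^\infty(U)$ are dense in $\mathbb V$.

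The form $a_0(f,h)=\frac12\int_{U^+}\nabla f\cdot\nabla h$ on $\mathbb V$ has eigenvalues $\lambda=\lambda_1<\lambda_2\le\cdots$ and orthonormal eigenfunctions $u=u_1,u_2,\dots$. The function $u$ is positive and radial. We extend it radially to $U$ and by zero outside $U$, and write $u'$ for its radial derivative. Set
$$
m:=\int_\Gamma u^2,\qquad C_d:=u(0)\int_{U^+}u .
$$
This $C_d$ is also the constant in (1.1).

For $x\in\partial D$ and $\beta\in\mathbb R$, identify $T_x\partial D$ isometrically with $\mathbb R^{d-1}$ and define
$$
q(z')=\tfrac12\mathrm{II}_x(z',z'),\qquad W=\beta u+q\,\frac{u'}{|z'|}\quad\text{on }\Gamma,\qquad A(x,\beta)=\frac m8\big(H(x)-4\beta\big),
$$
$$
Q(x,\beta)=-A(x,\beta)\int_\Gamma qu^2-\frac14\sum_{j\ge2}\frac{1}{\lambda_j-\lambda}\Big(\int_\Gamma Wu_j\Big)^2 .\tag{1.2}
$$
The series converges because $v\mapsto\int_\Gamma Wv$ is bounded on $\mathbb V$. By orthogonal invariance, $Q$ is a linear combination of $\beta^2$, $\beta H$, $H^2$ and $|\mathrm{II}|^2$ whose coefficients depend only on $d$. We write $A(x)$ and $Q(x)$ when $\beta=\langle b(x),n(x)\rangle$.

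Section 2 treats curves in the boundary, Section 3 treats general curves, and Section 4 contains the applications. Constants $C,c>0$ may change from line to line and never depend on $\varepsilon$. Integrals over $D$ refer to the Riemannian volume.

## 2. Curves in the boundary

We begin with two standard facts. First, the transition density of $X$ satisfies
$$
C^{-1}t^{-d/2}e^{-C\rho(x,y)^2/t}\le \mathsf p(t,x,y)\le Ct^{-d/2}e^{-\rho(x,y)^2/(Ct)},\qquad 0<t\le1.\tag{2.1}
$$
These are Aronson's estimates [3], applied on the double of $\bar D$.

Second, for a vector field $c$ put
$$
\mathcal E_c(f,h):=\int_D\Big(\tfrac12\langle\nabla f,\nabla h\rangle-\langle c,\nabla f\rangle h\Big).
$$
The semigroup of $X$ on $L^2(D)$ is associated with $\mathcal E_b$ on $W^{1,2}(D)$.

For a continuous curve $\phi$ and $\varepsilon>0$, define $V(t,x)=(\rho(x,\phi_t)-\varepsilon)^+$ and
$$
F(t,x):=\mathbf P_x\big(\rho(X_s,\phi_{t+s})\le\varepsilon\text{ for all }s\le T-t\big),
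$$
$$
F_N(t,x):=\mathbf E_x\Big[\zeta(X_{T-t})\exp\Big\{-N\int_0^{T-t}V(t+s,X_s)\,ds\Big\}\Big],
$$
where $\zeta=1_{B(\phi_T,\varepsilon)}$ or $\zeta=1$. By Duhamel's formula, $F_N$ is the variational solution (see [16]) of
$$
\int_D(\partial_tF_N)\,h=\mathcal E_b(F_N,h)+N\int_DVF_Nh,\quad h\in W^{1,2}(D),\qquad F_N(T)=\zeta.\tag{2.2}
$$
For $t<T$ we have $F_N\downarrow F$ as $N\to\infty$. The energy inequality bounds $F_N$ in $L^2(0,T;W^{1,2}(D))$ uniformly in $N$, so the convergence also holds weakly in this space. If $\zeta=1$, then $F_N$ is bounded below by a positive constant, and $\partial_tF_N\in L^2((0,T)\times D)$ by maximal regularity.

As in [8], we shall treat the problem as a singular perturbation. The next lemma is a time-dependent form of second order perturbation theory [12]. It needs no regularity in time, which is what allows us to reach all curves of finite energy.

Put $\hat a:=a_0-\lambda(\cdot,\cdot)$ and $\mathbb V_\perp:=\{v\in\mathbb V:(v,u)=0\}$. Then $\hat a(u,\cdot)=0$, and there is $\gamma>0$ with $\hat a(v,v)\ge\gamma\|v\|_{\mathbb V}^2$ on $\mathbb V_\perp$.

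Let $k\in L^2(0,T)$ with $k\ge1$. Let $\pi_\varepsilon,a_1,a_2$ be bilinear forms on $\mathbb V$, depending measurably on $t$, such that:

**(H₁)** $|\pi_\varepsilon(f,h)|\le C\|f\|_{\mathbb V}\big(\|h\|_{\mathbb V}+k(t)\|h\|_{\mathbb H}\big)$;

**(H₂)** $\|a_1\|+\|a_2\|\le Ck(t)$ and $\|\pi_\varepsilon-a_1-\varepsilon a_2\|\le C\varepsilon^2k(t)$, in the norm of forms on $\mathbb V\times\mathbb V$.

For each $t$, let $\bar v\in\mathbb V_\perp$ solve $\hat a(\bar v,h)=-a_1(u,h)$ for all $h\in\mathbb V_\perp$, and set
$$
\mu_1:=a_1(u,u),\qquad \mu_2:=a_2(u,u)+a_1(\bar v,u).\tag{2.3}
$$

**Lemma 2.1.** *Suppose that $f_\varepsilon\in L^2(0,T;\mathbb V)$, $f_\varepsilon'\in L^2(0,T;\mathbb V')$ and*
$$
\varepsilon^2(f_\varepsilon',h)+a_0(f_\varepsilon,h)+\varepsilon\pi_\varepsilon(f_\varepsilon,h)=0,\qquad h\in\mathbb V .
$$
*If $f_\varepsilon(0)\to f_0$ in $\mathbb H$ and $(f_0,u)>0$, then*
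$$
\exp\Big\{\int_0^{T-\varepsilon^2}\Big(\frac\lambda{\varepsilon^2}+\frac{\mu_1}\varepsilon+\mu_2\Big)dt\Big\}\,f_\varepsilon(T-\varepsilon^2)\longrightarrow(f_0,u)\,u\quad\text{in }\mathbb H.
$$

*Proof.* Let $\alpha=(f_\varepsilon,u)$. On the maximal interval starting at $0$ on which $\alpha>0$, put $r=f_\varepsilon/\alpha-u\in\mathbb V_\perp$. Testing with $u$, and then with $h\in\mathbb V_\perp$, gives
$$
\varepsilon^2(\log\alpha)'=-\lambda-\varepsilon\pi_\varepsilon(u+r,u),\tag{2.4}
$$
$$
\varepsilon^2(r',h)+\hat a(r,h)=-\varepsilon\pi_\varepsilon(u+r,h)+\varepsilon\pi_\varepsilon(u+r,u)(r,h).\tag{2.5}
$$
Take $h=r$ and write $y=\|r\|_{\mathbb H}^2$. By (H₁), the right side of (2.5) is at most
$$
C\varepsilon\|r\|_{\mathbb V}^2+C\varepsilon k\|r\|_{\mathbb V}(1+y).
$$
Hence, for small $\varepsilon$,
$$
\varepsilon^2y'+\gamma\|r\|_{\mathbb V}^2\le C\varepsilon^2k^2(1+y^2).\tag{2.6}
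$$
It follows that
$$
y(t)\le e^{-\gamma t/\varepsilon^2}y(0)+C\omega_\varepsilon\Big(1+\sup_{s\le t}y(s)^2\Big),\qquad \omega_\varepsilon:=\sup_{t\le T}\int_0^te^{-\gamma(t-s)/\varepsilon^2}k(s)^2ds .
$$
Since $k^2$ is integrable, $\omega_\varepsilon\to0$. As $y(0)$ is bounded, a continuity argument gives $y\le y(0)+1$ for small $\varepsilon$. Integrating (2.6) then yields
$$
\int\|r\|_{\mathbb V}^2\,dt\le C\varepsilon^2.\tag{2.7}
$$
By (2.4) and (2.7), $\log\alpha$ stays finite, so the maximal interval is all of $[0,T]$. Moreover $y(T-\varepsilon^2)\to0$.

By (2.7), $r/\varepsilon$ is bounded in $L^2(0,T;\mathbb V_\perp)$. Divide (2.5) by $\varepsilon$ and integrate against $\vartheta\in C_c^1(0,T)$. The first term is $-\varepsilon\int\vartheta'(r,h)\,dt$, which tends to $0$. The terms on the right which contain $r$ are bounded by $C\int k\|r\|_{\mathbb V}\,dt$, which also tends to $0$. Every weak limit point of $r/\varepsilon$ therefore solves the equation defining $\bar v$, and so $r/\varepsilon\to\bar v$ weakly.

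Finally, (2.4) and (H₂) give
$$
\log\frac{\alpha(T-\varepsilon^2)}{\alpha(0)}=-\int_0^{T-\varepsilon^2}\Big(\frac\lambda{\varepsilon^2}+\frac{\mu_1}{\varepsilon}+a_2(u,u)+a_1(r/\varepsilon,u)\Big)dt+o(1).
$$
Since $a_1(\cdot,u)\in L^2(0,T;\mathbb V')$, we may replace $r/\varepsilon$ by $\bar v$ in this formula. As $f_\varepsilon=\alpha(u+r)$, the lemma follows. ∎

Next we straighten the ball and the boundary at the same time, by a Morse lemma with boundary. Let $\mathcal O$ be the compact manifold of orthonormal frames $e=(e_1,\dots,e_d)$ at points $x\in\partial D$ with $e_d=n(x)$.

**Lemma 2.2.** *There are $r_0>0$ and diffeomorphisms $\Phi_e$ from $\{|y|<r_0\}$ onto the open ball of radius $r_0$ about $x$, smooth in $(e,y)$, such that*
$$
\Phi_e(0)=x,\qquad d\Phi_e(0)=e,\qquad \rho(x,\Phi_e(y))=|y|,\qquad \Phi_e(y)\in D\iff y_d>0 .
$$

*Proof.* Let $\Psi_e(z)$ be the Fermi coordinates of $\partial D$ defined by $e$, so that $z_d$ is the signed distance to $\partial D$. Taylor's formula gives $\rho(x,\Psi_e(z))^2=z^{\mathsf T}S(e,z)z$, with $S$ smooth, symmetric and $S(e,0)=I$.

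Write $S=Z^{\mathsf T}Z$, with $Z$ upper triangular and positive on the diagonal. This Cholesky factor is smooth in $(e,z)$. The map $z\mapsto y=Z(e,z)z$ has differential $I$ at $0$, and it satisfies $|y|=\rho(x,\Psi_e(z))$ and $y_d=Z_{dd}z_d$. Let $\Phi_e$ be $\Psi_e$ composed with its local inverse. The radius $r_0$ is uniform by compactness. ∎

Let $g^{ij}$ and $J_e$ be the inverse metric and the volume density in these coordinates, and put $\sigma_i=\frac12\partial_i\log J_e$. The map
$$
I_{e,\varepsilon}f(z):=\varepsilon^{d/2}J_e(\varepsilon z)^{1/2}f(\Phi_e(\varepsilon z))
$$
is unitary from $L^2(D\cap B(x,\varepsilon))$ onto $\mathbb H$. It takes the functions of $W^{1,2}(D)$ which vanish outside $B(x,\varepsilon)$ onto $\mathbb V$. For a smooth vector field $c$ near $x$, it transforms $\varepsilon^2\mathcal E_c$ into
$$
a^\varepsilon_{e,c}(f,h)=\int_{U^+}\Big[\tfrac12g^{ij}(\partial_if-\varepsilon\sigma_if)(\partial_jh-\varepsilon\sigma_jh)-\varepsilon c^i(\partial_if-\varepsilon\sigma_if)h\Big]dz .
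$$
The coefficients are evaluated at $\varepsilon z$, and repeated indices are summed. By Taylor's formula, $a^\varepsilon_{e,c}=a_0+\varepsilon\pi_\varepsilon$, where (H₁) and (H₂) hold with $k=1+\|c\|_{C^2}$, uniformly in $e$.

**Proposition 2.1.** *For this family of forms, with $\beta=\langle c(x),n(x)\rangle$, the numbers (2.3) are*
$$
\mu_1=-A(x,\beta),\qquad \mu_2=L_c+Q(x,\beta),\qquad L_c:=\tfrac12|c(x)|^2+\tfrac12\operatorname{div}c(x)-\tfrac1{12}R(x).
$$

*Proof.* We evaluate $\mathcal E_c$ on a pair of trial functions in two coordinate systems and compare the results.

*Step 1: normal coordinates.* Use the coordinates $z\mapsto\exp_x(\varepsilon z_ie_i)$. The set $D\cap B(x,\varepsilon)$ becomes, up to a null set,
$$
D_\varepsilon=\{z\in U:z_d>G(z')\},\qquad G=\varepsilon q+\varepsilon^2q_3+O(\varepsilon^3)\quad\text{in }C^1,
$$
where $q_3$ is a homogeneous cubic polynomial. The volume density is $\varepsilon^de^{2\sigma}$, with $\sigma=-\frac{\varepsilon^2}{12}\operatorname{Ric}(z,z)+O(\varepsilon^3)$ in $C^1$. The components of $c$ are $c_0+\varepsilon Kz+O(\varepsilon^2)$, where $\operatorname{tr}K=\operatorname{div}c(x)$.

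Fix $v,v^*\in C_c^\infty(U)$. Put $\kappa=u+\varepsilon v$, $\kappa^*=u+\varepsilon v^*$ and
$$
f=\varepsilon^{-d/2}e^{-\sigma-\varepsilon c_0\cdot z}\kappa,\qquad h=\varepsilon^{-d/2}e^{-\sigma+\varepsilon c_0\cdot z}\kappa^* .
$$
Then
$$
\int_Dfh=\int_{D_\varepsilon}\kappa\kappa^*\,dz=1+\varepsilon\Big[(u,v+v^*)-\int_\Gamma qu^2\Big]+O(\varepsilon^2).\tag{2.8}
$$
The inverse metric is $I+O(\varepsilon^2)$, and by Gauss's lemma it fixes the radial vector $\nabla u$. Expanding, we obtain
$$
\varepsilon^2\mathcal E_c(f,h)-\lambda\int_Dfh=T_1+T_2+T_3+O(\varepsilon^3),
$$
where
$$
T_1=\int_{D_\varepsilon}\big(\tfrac12\nabla\kappa\cdot\nabla\kappa^*-\lambda\kappa\kappa^*\big),\qquad T_2=-\frac\varepsilon2\int_{D_\varepsilon}c_0\cdot\nabla(\kappa\kappa^*),
$$
$$
T_3=\frac{\varepsilon^2}2|c_0|^2-\frac12\int_{U^+}(\nabla\sigma+\varepsilon^2Kz)\cdot\nabla(u^2).
$$

For any matrix $K'$, symmetry and an integration by parts give $\int_{U^+}K'z\cdot\nabla(u^2)=-\operatorname{tr}K'$. Hence $T_3=\varepsilon^2L_c+O(\varepsilon^3)$.

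The other two terms reduce to integrals over the graph of $G$, on which the outward normal times the area element is $(\nabla G,-1)\,dz'$. The functions $u$ and $uu'/|z|$ are Lipschitz functions of $|z|^2$, so their values at $(z',G(z'))$ and $(z',0)$ differ by $O(\varepsilon^2)$. The divergence theorem gives
$$
T_2=\frac{\varepsilon\beta}2\int_\Gamma\big(u^2+\varepsilon u(v+v^*)\big)+O(\varepsilon^3).
$$
Here the term containing $c_0\cdot\nabla q$ has dropped out because it is odd in $z'$.

For $T_1$ we use $-\frac12\Delta u=\lambda u$, Green's formula and $z'\cdot\nabla G-G=\varepsilon q+2\varepsilon^2q_3+O(\varepsilon^3)$. This gives
$$
T_1=\frac\varepsilon2\int_\Gamma\big(u+\varepsilon(v+v^*)\big)\,q\,\frac{u'}{|z'|}+\varepsilon^2\hat a(v,v^*)+O(\varepsilon^3),
$$
since the term containing $q_3$ is again odd. Altogether,
$$
\varepsilon^2\mathcal E_c(f,h)-\lambda\int_Dfh=\frac\varepsilon2\int_\Gamma Wu+\varepsilon^2\Big[L_c+\hat a(v,v^*)+\frac12\int_\Gamma W(v+v^*)\Big]+O(\varepsilon^3).\tag{2.9}
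$$

*Step 2: the coordinates of Lemma 2.2.* The map $\exp_x^{-1}\circ\,\Phi_e$ preserves $|y|$ and equals $y+O(|y|^2)$. In particular it leaves $u$ unchanged. Therefore, in $\mathbb V$,
$$
I_{e,\varepsilon}f=u+\varepsilon(v+lu)+O(\varepsilon^2),\qquad I_{e,\varepsilon}h=u+\varepsilon(v^*+l^*u)+O(\varepsilon^2),
$$
where $l,l^*$ are linear functions independent of $v,v^*$. It follows from (H₂) that
$$
\varepsilon^2\mathcal E_c(f,h)-(\lambda+\varepsilon\mu_1)\int_Dfh=\varepsilon^2\Sigma(v+lu,v^*+l^*u)+O(\varepsilon^3),\tag{2.10}
$$
where
$$
\Sigma(v,v^*):=\hat a(v,v^*)+a_1(v,u)+a_1(u,v^*)-\mu_1(u,v+v^*)+a_2(u,u).
$$
By the definition of $\bar v$, we have $\Sigma(\bar v,v^*)=\mu_2$ for every $v^*\in\mathbb V$.

*Step 3: comparison.* The terms of order $\varepsilon$ in (2.8)–(2.10) give $\mu_1=\frac12\int_\Gamma Wu$. The mean of $q$ on the sphere $|z'|=r$ is $Hr^2/(2(d-1))$. Hence
$$
\int_\Gamma q\,\frac{uu'}{|z'|}=\frac{H}{4(d-1)}\int_\Gamma z'\cdot\nabla(u^2)=-\frac{mH}4 ,
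$$
and so $\mu_1=\frac12m\beta-\frac18mH=-A(x,\beta)$.

Put $\ell(v)=\frac12\int_\Gamma Wv-\mu_1(u,v)$, so that $\ell(u)=0$. The terms of order $\varepsilon^2$ give
$$
\Sigma(v+lu,v^*+l^*u)=L_c+\mu_1\int_\Gamma qu^2+\hat a(v,v^*)+\ell(v)+\ell(v^*).
$$
By density this identity holds for all $v,v^*\in\mathbb V$. Choose
$$
v=\bar v-lu,\qquad v^*=-\sum_{j\ge2}\frac{\ell(u_j)}{\lambda_j-\lambda}\,u_j .
$$
The left side is then $\mu_2$. On the right, $\hat a(v,v^*)=-\ell(v)$, and $\ell(u_j)=\frac12\int_\Gamma Wu_j$ for $j\ge2$. Thus the right side is $L_c+Q(x,\beta)$. ∎

We can now prove the first main result.

**Theorem 2.1.** *Let $\phi:[0,T]\to\partial D$ have finite energy. Then, as $\varepsilon\downarrow0$,*
$$
p_\varepsilon(\phi)=C_d\exp\Big\{-\frac{\lambda T}{\varepsilon^2}+\frac1\varepsilon\int_0^TA(\phi_t)\,dt-\int_0^T\big(L(\phi_t,\dot\phi_t)+Q(\phi_t)\big)dt+o(1)\Big\}.
$$

*Proof.* Lift $\phi$ to a curve $e_t\in\mathcal O$ by parallel transport in $\partial D$. Write $\Phi_t=\Phi_{e_t}$, $I_t=I_{e_t,\varepsilon}$ and $k(t)=1+|\dot\phi_t|$.

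The vector field $w_t=(\partial_t\Phi_t)\circ\Phi_t^{-1}$ is defined near $\phi_t$ for almost every $t$. It is tangent to $\partial D$, and $\|w_t\|_{C^2}\le Ck(t)$ on $B(\phi_t,r_0/2)$. Moreover $(\operatorname{div}w_t)\circ\Phi_t=\partial_t\log J_{e_t}$ and $J_{e_t}(0)=1$. Thus
$$
w_t(\phi_t)=\dot\phi_t,\qquad\operatorname{div}w_t(\phi_t)=0.\tag{2.11}
$$

For $h\in C_c^\infty(U)$ let $h_t=I_t^{-1}h$, extended by zero. Then $V(t,\cdot)h_t=0$ and
$$
\partial_th_t=-\langle w_t,\nabla h_t\rangle-\tfrac12(\operatorname{div}w_t)h_t .
$$
Test (2.2), with $\zeta=1_{B(\phi_T,\varepsilon)}$, against $h_t$. Integrate between any two times and let $N\to\infty$. We find that $t\mapsto(I_tF(t),h)$ is absolutely continuous, with
$$
\begin{aligned}
\frac d{dt}(I_tF(t),h)&=\mathcal E_b(F,h_t)-\int_DF\Big(\langle w_t,\nabla h_t\rangle+\tfrac12(\operatorname{div}w_t)h_t\Big)\\
&=\mathcal E_{b-w_t}(F,h_t)+\frac12\int_D(\operatorname{div}w_t)Fh_t .
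\end{aligned}
$$
The integration by parts in the second line produces no boundary term because $w_t$ is tangent to $\partial D$. Since $0\le F\le1$, the first line shows that the derivative of $I_tF(t)$ belongs to $L^2(0,T;\mathbb V')$.

Consequently $f_\varepsilon(t)=\varepsilon^{-d/2}I_{T-t}F(T-t)$ satisfies the equation of Lemma 2.1, with
$$
a_0(f,h)+\varepsilon\pi_\varepsilon(f,h)=a^\varepsilon_{e_s,\,b-w_s}(f,h)+\frac{\varepsilon^2}2\big((\operatorname{div}w_s)(\Phi_s(\varepsilon\,\cdot))f,h\big),\qquad s=T-t .
$$
By (2.11) the last term is $O(\varepsilon^3k)$, so it changes neither $a_1$ nor $a_2$. Also $f_\varepsilon(0)\to1$ in $\mathbb H$. Proposition 2.1 and (2.11) show that $\mu_1=-A(\phi_s)$ and $\mu_2=L(\phi_s,\dot\phi_s)+Q(\phi_s)$.

Denote the exponent in the theorem, without the $o(1)$, by $-S_\varepsilon$. The interval $[0,\varepsilon^2]$ contributes $\lambda+o(1)$ to $S_\varepsilon$. Hence Lemma 2.1 gives
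$$
e^{S_\varepsilon-\lambda}F\big(\varepsilon^2,\Phi_{\varepsilon^2}(\varepsilon\,\cdot)\big)\longrightarrow(1,u)\,u\quad\text{in }\mathbb H.\tag{2.12}
$$

It remains to account for this initial interval. Put $Y^\varepsilon_s=\varepsilon^{-1}\Phi_{\varepsilon^2s}^{-1}(X_{\varepsilon^2s})$ for $s\le1$, stopped when $|Y^\varepsilon_s|=2$. In Fermi coordinates at $\phi_0$, the process $X$ solves a Skorokhod equation in the half-space, with smooth coefficients and reflection along the last axis. Under Brownian scaling its diffusion matrix tends to the identity and its drift tends to zero.

Since $\int_0^{\varepsilon^2}|\dot\phi_t|\,dt=o(\varepsilon)$, the coordinates $\Phi_{\varepsilon^2s}^{-1}$ differ from these Fermi coordinates by $o(\varepsilon)$ on $B(\phi_0,3\varepsilon)$. By continuity of the Skorokhod map, $Y^\varepsilon$ converges in law to reflected Brownian motion $Y$ in the half-space, started at $0$ and stopped in the same way.

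The Markov property gives
$$
p_\varepsilon(\phi)=\mathbf E\Big[F\big(\varepsilon^2,\Phi_{\varepsilon^2}(\varepsilon Y_1^\varepsilon)\big);\ \sup_{s\le1}|Y_s^\varepsilon|\le1\Big].
$$
On this event $Y_1^\varepsilon$ has a density bounded uniformly in $\varepsilon$, by (2.1). So (2.12) may be inserted. Since $\mathbf P(\sup|Y|=1)=0$, we obtain
$$
e^{S_\varepsilon-\lambda}p_\varepsilon(\phi)\longrightarrow(1,u)\,\mathbf E\big[u(Y_1);\ \sup|Y|\le1\big]=(1,u)\,u(0)\,e^{-\lambda}=C_de^{-\lambda}.\qquad∎
$$

**Remark 2.1.** If the boundary is totally geodesic and $b$ is tangent to it, then $A=Q=0$ and the formula reduces to (1.1), as doubling suggests. In general, positive mean curvature and an outward drift both increase the term of order $1/\varepsilon$.

## 3. General curves

### 3.1. The local eigenvalue and preliminary estimates

For $s\ge0$ let $\Omega_s=U\cap\{z_d>-s\}$, and define
$$
\mathcal R_s(f):=\frac{\frac12\int_{\Omega_s}|\nabla f|^2}{\int_{\Omega_s}f^2},\qquad\Lambda(s):=\inf\mathcal R_s(f).
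$$
The infimum is over nonzero $f\in W^{1,2}(\{z_d>-s\})$ which vanish outside $U$.

For $s\ge1$ such an $f$ has zero trace on the hyperplane $z_d=-s$; at $s=1$ this uses $d\ge2$. Thus $\Lambda(s)=\lambda$.

For $s<1$ we reflect evenly in that hyperplane. This shows that $\Lambda(s)$ is the first Dirichlet eigenvalue of $-\frac12\Delta$ in the union of two unit balls whose centres are $2s$ apart. Indeed this union is strictly star-shaped about the midpoint, so dilation and mollification approximate the reflected function by smooth functions compactly supported in it. Strict domain monotonicity now gives
$$
\Lambda(s)=\lambda\ \text{ for }s=0\text{ and }s\ge1,\qquad\Lambda(s)<\lambda\ \text{ for }0<s<1.\tag{3.1}
$$
In every case, the infimum defining $\Lambda(s)$ may be restricted to $C_c^\infty(U)$.

**Lemma 3.1.** *The function $\Lambda$ is continuous. For every $\eta>0$ there is a function $\chi$ on $[0,\infty)\times[0,1]\times[-1,1]$ with the following properties.*

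1. *It is Lipschitz, bounded between positive constants, and has continuous derivatives in the last two variables.*
2. *It is constant on $\{s=0\}$ and on $\{s\ge1\}$.*
3. *For all $s\ge0$, $\ \mathcal R_s\big(u(z)\chi(s,|z|^2,z_d)\big)\le\Lambda(s)+\eta$.*

*Proof.* If $s_j\to s$, translate the minimizers for $s_j$ to a common half-space. Rellich's theorem then gives $\liminf\Lambda(s_j)\ge\Lambda(s)$. On the other hand, $\mathcal R_s(f)$ is continuous in $s$ for each $f\in C_c^\infty(U)$ which is not identically zero on $\Omega_s$. Hence $\Lambda$ is continuous.

Fix $s_0\in(0,1)$. The minimizer is invariant under the group $O(d-1)$ acting on $z'$, and we approximate it by an invariant $f\in C_c^\infty(U)$. Approximate $f/u$ in $C^1(\bar U)$ by polynomials and average over $O(d-1)$. This produces a polynomial $P(|z|^2,z_d)$ such that
$$
\mathcal R_s(uP)<\Lambda(s)+\eta/2
$$
at $s=s_0$, and hence for all $s$ in a neighbourhood of $s_0$ contained in $(0,1)$. The choice $P=1$ works on a neighbourhood of $\{0\}\cup[1,\infty)$.

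Take a finite smooth partition of unity $(\vartheta_i)$ subordinate to these neighbourhoods, with corresponding polynomials $P_i$, and set
$$
\chi^2:=\nu+\sum_i\vartheta_i(s)\,\frac{P_i^2}{\int_{\Omega_s}u^2P_i^2},\qquad\nu>0 .
$$
Since $|\nabla(\sum f_i^2)^{1/2}|^2\le\sum|\nabla f_i|^2$, we get $\mathcal R_s(u\chi)\le C\nu+\Lambda(s)+\eta/2$. It suffices to take $\nu$ small. ∎

Fix $\eta$ and $\chi$. For $x\in\bar D$ and small $r>0$, let $\psi_{x,r}$ be the function
$$
y\longmapsto u\Big(\frac{\rho(x,y)}r\Big)\,\chi\Big(\frac{\delta(x)}r,\ \frac{\rho(x,y)^2}{r^2},\ \frac{\delta(y)-\delta(x)}r\Big),
$$
normalized in $L^2(D)$. Here $u$ is read as a function of the radius.

Uniformly in $x$ and $r$, the function $\psi_{x,r}(y)$ is comparable to $r^{-d/2}(1-\rho(x,y)/r)^+$. Its first derivatives in $x$, $y$ and $r$ are bounded by $Cr^{-d/2-1}$. In particular, $|\mathcal E_b(\psi_{x,r},\psi_{x,r})|\le Cr^{-2}$.

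Let $\lambda_\varepsilon(x)$ be the infimum of $\mathcal E_b(f,f)$ over $f\in W^{1,2}(D)$ which vanish outside $B(x,\varepsilon)$ and satisfy $\int_Df^2=1$. Put
$$
\Lambda_\varepsilon(x):=\frac1{\varepsilon^2}\Lambda\Big(\frac{\delta(x)}\varepsilon\Big)-\frac1\varepsilon A(x)1_{\partial D}(x).
$$

**Lemma 3.2.** *For all small $\varepsilon$ and all $x\in\bar D$, both $\lambda_\varepsilon(x)$ and $\mathcal E_b(\psi_{x,\varepsilon},\psi_{x,\varepsilon})$ differ from $\Lambda_\varepsilon(x)$ by at most*
$$
C+2\eta\,\varepsilon^{-2}1_{\{0<\delta(x)<2\varepsilon\}} .
$$

*Proof.* Since $\lambda_\varepsilon(x)\le\mathcal E_b(\psi_{x,\varepsilon},\psi_{x,\varepsilon})$, it is enough to bound the first quantity from below and the second from above. We distinguish three cases.

*Case $\delta(x)\ge2\varepsilon$.* Every admissible $f$ satisfies $\mathcal E_b(f,f)=\frac12\int|\nabla f|^2+\frac12\int(\operatorname{div}b)f^2$. In normal coordinates the metric is Euclidean up to a factor $1+O(\varepsilon^2)$, and $\psi_{x,\varepsilon}$ is a multiple of $u(\cdot/\varepsilon)$. Both quantities are therefore $\lambda\varepsilon^{-2}+O(1)$.

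*Case $x\in\partial D$.* For normalized $f$ write $I_{e,\varepsilon}f=\alpha u+v$, with $v\in\mathbb V_\perp$ and $\alpha^2=1-\|v\|_{\mathbb H}^2$. By (H₁), (H₂) and Proposition 2.1,
$$
\big|\varepsilon^2\mathcal E_b(f,f)-\lambda+\varepsilon A(x)-\hat a(v,v)\big|\le C\big(\varepsilon^2+\varepsilon\|v\|_{\mathbb V}+\varepsilon\|v\|_{\mathbb V}^2\big).
$$
Coercivity of $\hat a$ gives the lower bound. For $f=\psi_{x,\varepsilon}$, the function $I_{e,\varepsilon}f$ is a multiple of $J_e(\varepsilon\,\cdot)^{1/2}u$. Thus $\|v\|_{\mathbb V}\le C\varepsilon$, which gives the upper bound.

*Case $0<\delta(x)<2\varepsilon$.* It suffices to consider sequences $\varepsilon_j\to0$ and $x_j$ with $\delta(x_j)/\varepsilon_j\to s\in[0,2]$. Take Fermi coordinates at the boundary point nearest to $x_j$, dilated by $1/\varepsilon_j$.

In these coordinates $D$ is locally the half-space, the metric tends to the Euclidean one, and the drift tends to zero. The function $\rho(x_j,\cdot)^2/\varepsilon_j^2$ tends in $C^1$, on bounded sets, to the squared distance from $(0,s)$. Rellich's theorem gives $\liminf\varepsilon_j^2\lambda_{\varepsilon_j}(x_j)\ge\Lambda(s)$. Dominated convergence gives
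$$
\varepsilon_j^2\,\mathcal E_b(\psi_{x_j,\varepsilon_j},\psi_{x_j,\varepsilon_j})\to\mathcal R_s(u\chi)\le\Lambda(s)+\eta .
$$
Since $\Lambda$ is continuous, the claim follows. ∎

**Lemma 3.3.** *Let $r$ be small, $x\in\bar D$ and $\psi=\psi_{x,r}$. For every $\xi$ which is locally in $W^{1,2}$ on $D\cap\{\psi>0\}$,*
$$
\inf_{a\in\mathbb R}\int_D\psi^2(\xi-a)^2\le Cr^2\int_D\psi^2|\nabla\xi|^2 .
$$

*Proof.* Use normal coordinates at $x$ dilated by $1/r$. If $\delta(x)<2r$, take the last axis along $\nabla\delta(x)$. The set $D\cap\{\psi>0\}$ becomes $\Omega=\{z\in U:z_d>G(z')\}$, where $G(0)\le0$ and $|\nabla G|\le1/10$. If $\delta(x)\ge2r$, we take $G=-2$. Up to uniform constants, the weight is $\omega(z)=(1-|z|)^2$.

Let $U_*$ be the ball with centre $(0,\frac12)$ and radius $\frac18$. For $y\in\Omega$, $z\in U_*$ and $w=(1-t)y+tz$ with $t\in[0,1]$, we have
$$
w_d-G(w')\ge(1-t)\big(y_d-G(y')\big)+t\big(\tfrac38-\tfrac3{10}\big)>0,\qquad 1-|w|\ge\tfrac38(1-|y|).
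$$
Thus $w\in\Omega$ and $\omega(y)\le C\omega(w)$. Let $a$ be the mean of $\xi$ over $U_*$. Then
$$
\int_\Omega(\xi-a)^2\omega\le C\int_0^1\!\int_{U_*}\!\int_\Omega|\nabla\xi(w)|^2\omega(w)\,dy\,dz\,dt\le C\int_\Omega|\nabla\xi|^2\omega .
$$
For the last inequality, change variables from $y$ to $w$ when $t\le\frac12$, and from $z$ to $w$ when $t>\frac12$. ∎

### 3.2. Tube asymptotics

Let $\tau_\varepsilon(\phi)$ be the Lebesgue measure of $\{t\le T:0<\delta(\phi_t)<2\varepsilon\}$. For every continuous curve, $\tau_\varepsilon(\phi)\to0$ as $\varepsilon\downarrow0$.

**Theorem 3.1.** *For all $\eta,E>0$ there are $\varepsilon_0,C>0$ such that the following hold for $\varepsilon<\varepsilon_0$.*

*(i) For every continuous curve $\phi$ in $\bar D$,*
$$
\log p_\varepsilon(\phi)\le-\int_0^T\Lambda_\varepsilon(\phi_t)\,dt+\eta\,\frac{\tau_\varepsilon(\phi)}{\varepsilon^2}+C.
$$

*(ii) If $\phi$ has finite energy and $\int_0^T|\dot\phi_t|^2dt\le E$, then*
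$$
\log p_\varepsilon(\phi)\ge-\int_0^T\Lambda_\varepsilon(\phi_t)\,dt-\eta\,\frac{\tau_\varepsilon(\phi)}{\varepsilon^2}-C.
$$

*Proof.* We use the preceding lemmas with $\eta/2$ in place of $\eta$. Since $|\Lambda_\varepsilon|\le C\varepsilon^{-2}$, time intervals of length $O(\varepsilon^2)$ contribute $O(1)$ to the integral.

(i) Take $\zeta=1_{B(\phi_T,\varepsilon)}$. Let $\lambda^N(t)$ be the infimum of $\mathcal E_b(f,f)+N\int_DV(t,\cdot)f^2$ over all normalized $f\in W^{1,2}(D)$. These numbers are bounded below, and by Rellich's theorem they increase to $\lambda_\varepsilon(\phi_t)$.

Equation (2.2) gives
$$
\frac d{dt}\|F_N\|_{L^2(D)}^2\ge2\lambda^N(t)\|F_N\|_{L^2(D)}^2 .
$$
Letting $N\to\infty$, we obtain
$$
\|F(\varepsilon^2)\|_{L^2(D)}\le C\varepsilon^{d/2}\exp\Big\{-\int_{\varepsilon^2}^T\lambda_\varepsilon(\phi_t)\,dt\Big\}.
$$
By the Markov property and (2.1),
$$
p_\varepsilon(\phi)\le\int_D\mathsf p(\varepsilon^2,\phi_0,y)F(\varepsilon^2,y)\,dy\le C\varepsilon^{-d/2}\|F(\varepsilon^2)\|_{L^2(D)} .
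$$
Lemma 3.2 completes the proof of (i).

(ii) We use a time-dependent version of the entropy bound behind the Donsker–Varadhan formula [7]. Let $\theta\in(0,1)$ be a constant, to be chosen in terms of $E$, and put $t_0=\theta^2\varepsilon^2$. Let $r_t$ increase linearly from $\theta\varepsilon$ to $\varepsilon$ on $[t_0,2t_0]$, and let $r_t=\varepsilon$ afterwards.

For $t\ge t_0$ set $\psi_t=\psi_{\phi_t,r_t}$ and $k=1+|\dot\phi|+|\dot r|$. Then
$$
\int_{t_0}^Tk^2dt\le C,\qquad\|\partial_t\psi_t\|_{L^2(D)}\le\frac{Ck(t)}{r_t},\qquad\int_D\psi_t\,\partial_t\psi_t=0.\tag{3.2}
$$
Take $\zeta=1$. Put $\xi=\log(F_N/\psi_t)$ on $\{\psi_t>0\}$, and
$$
\mathcal I(t):=\int_D\psi_t^2\,\xi .
$$
This function is absolutely continuous. We may test (2.2) with $\psi_t^2/F_N$, and the potential drops out because $V\psi_t=0$. Omitting the index $t$, we get
$$
\begin{aligned}
\mathcal I'&=2\int_D\psi\,(\partial_t\psi)\,\xi+\mathcal E_b(F_N,\psi^2/F_N)\\
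&=2\int_D\psi\,(\partial_t\psi)\,\xi+\mathcal E_b(\psi,\psi)-\frac12\int_D\psi^2|\nabla\xi|^2-\int_D\psi^2\langle b,\nabla\xi\rangle .
\end{aligned}
$$
By (3.2) we may subtract any constant from $\xi$ in the first integral. Lemma 3.3 then bounds that integral by $Ck\,(\int\psi^2|\nabla\xi|^2)^{1/2}$. The last integral obeys the same bound. Absorbing both into the negative term gives
$$
\mathcal I'\le\mathcal E_b(\psi_t,\psi_t)+Ck^2,
$$
with $C$ independent of $N$.

At the final time, $\mathcal I(T)=-\int\psi_T^2\log\psi_T\ge\frac d2\log\varepsilon-C$. At time $t_0$, Jensen's inequality gives $\mathcal I(t_0)\le\log\int\psi_{t_0}F_N(t_0)$. Let $N\to\infty$ and use $\psi_{t_0}\le C\varepsilon^{-d/2}$. We find
$$
\int_{D\cap B(\phi_{t_0},\theta\varepsilon)}F(t_0,y)\,dy\ge c\,\varepsilon^d\exp\Big\{-\int_{2t_0}^T\mathcal E_b(\psi_{\phi_t,\varepsilon},\psi_{\phi_t,\varepsilon})\,dt\Big\}.\tag{3.3}
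$$

It remains to choose $\theta$. Put $K=1+\sqrt E$ and require $K\theta\le\frac14$. For $t\le t_0$ we have $\rho(\phi_t,\phi_0)\le\theta\varepsilon\sqrt E$. Hence
$$
B(\phi_{t_0},\theta\varepsilon)\subset B(\phi_0,K\theta\varepsilon),\qquad B(\phi_0,\varepsilon/2)\subset B(\phi_t,\varepsilon)\quad(t\le t_0).
$$
Consider $X$ killed on leaving $B(\phi_0,\varepsilon/2)$. By the strong Markov property and (2.1), its density at time $t_0$ at a point $y\in D\cap B(\phi_0,K\theta\varepsilon)$ is at least
$$
\mathsf p(t_0,\phi_0,y)-\sup_{s\le t_0,\ \rho(z,y)\ge\varepsilon/4}\mathsf p(s,z,y)\ \ge\ t_0^{-d/2}\Big(C_1^{-1}e^{-C_1K^2}-C_1e^{-1/(C_1\theta^2)}\Big),
$$
where $C_1$ depends only on the constant in (2.1) and on $d$. Fix $\theta$ so small that the bracket is positive.

The Markov property at time $t_0$ now shows that $p_\varepsilon(\phi)$ is at least $c\varepsilon^{-d}$ times the left side of (3.3). Lemma 3.2 gives (ii). ∎

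**Corollary 3.1.** *Let $\phi$ have finite energy and meet $\partial D$ at a finite nonempty set of times $t_i$. Suppose that, on each side of $t_i$ which lies in $[0,T]$,*
$$
\delta(\phi_{t_i\pm s})\sim a_i^\pm\,s^{k_i^\pm}\quad\text{as }s\downarrow0,\qquad a_i^\pm>0 .
$$
*Let $k$ be the largest of the exponents $k_i^\pm$. Then*
$$
\log p_\varepsilon(\phi)=-\frac{\lambda T}{\varepsilon^2}+\big(1+o(1)\big)\,\varepsilon^{1/k-2}\sum_{k_i^\pm=k}(a_i^\pm)^{-1/k}\int_0^1\big(\lambda-\Lambda(s^k)\big)\,ds ,
$$
*and the coefficient of $\varepsilon^{1/k-2}$ is strictly positive.*

*Proof.* Finite energy forces $k>\frac12$, so $\varepsilon^{1/k-2}\to\infty$. Also $\tau_\varepsilon(\phi)=O(\varepsilon^{1/k})$. Near each contact, substitute $|t-t_i|=(\varepsilon/a_i^\pm)^{1/k_i^\pm}s$ in $\int(\lambda-\Lambda(\delta(\phi_t)/\varepsilon))\,dt$. The function $\lambda-\Lambda$ is continuous and supported in $[0,1]$, so dominated convergence applies. Now use Theorem 3.1 and let $\eta\downarrow0$. Positivity follows from (3.1). ∎

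## 4. An application to most probable paths

In the interior, the tube probabilities of two smooth curves have a finite positive limiting ratio. On the boundary this property is a geometric condition.

**Corollary 4.1.** *The ratio $p_\varepsilon(\phi)/p_\varepsilon(\tilde\phi)$ has a finite positive limit for all finite-energy curves $\phi,\tilde\phi$ in $\partial D$ with $\phi_0=\tilde\phi_0$ if and only if $H-4\langle b,n\rangle$ is constant on each component of $\partial D$. For reflected Brownian motion in a bounded smooth domain of $\mathbb R^d$, this happens exactly when every component of $\partial D$ is a round sphere.*

*Proof.* By Theorem 2.1, the limit is finite and positive if and only if $\int A(\phi_t)\,dt=\int A(\tilde\phi_t)\,dt$. This holds for all pairs if $A$ is constant on each component.

Suppose instead that $A(x)\ne A(y)$ for two points of one component. Then equality fails for the constant curve at $x$ and a curve which moves quickly from $x$ to $y$ and stays there. The last assertion follows from Alexandrov's theorem [1] that a closed connected embedded hypersurface of $\mathbb R^d$ with constant mean curvature is a sphere. ∎

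Now fix $x\in\bar D$, and let $\mathcal C_x$ be the space of continuous curves in $\bar D$ starting at $x$, with the uniform metric. Following [10], call $\phi\in\mathcal C_x$ a *weak mode* of the law of $X$ if it lies in the support of this law and
$$
\limsup_{\varepsilon\downarrow0}\frac{p_\varepsilon(\tilde\phi)}{p_\varepsilon(\phi)}\le1\qquad\text{for every }\tilde\phi\in\mathcal C_x .
$$
Every mode in the stronger sense of [6] is a weak mode. Strong modes exist for Gaussian measures on separable Banach spaces and for a wide class of their reweightings [13], while measures without modes can be constructed by hand [15]. The next theorem shows that every reflected diffusion in our setting is an example of the second kind.

**Theorem 4.1.** *For every $D$, $b$, $T$ and $x$ as above, the following hold.*

*(i)* $\displaystyle\lim_{\varepsilon\downarrow0}\varepsilon^2\log\sup_{\phi\in\mathcal C_x}p_\varepsilon(\phi)=-T\min\Lambda>-\lambda T$.

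*(ii) For every $\phi\in\mathcal C_x$ there is a Lipschitz curve $\tilde\phi\in\mathcal C_x$ such that*
$$
\limsup_{\varepsilon\downarrow0}\frac{p_\varepsilon(\tilde\phi)}{p_\varepsilon(\phi)}=\infty .
$$
*In particular, the law of $X$ has no weak mode.*

*Proof.* (i) The upper bound follows from Theorem 3.1(i), since $\tau_\varepsilon\le T$ and $\eta$ is arbitrary.

For the lower bound, let $s_*\in(0,1)$ minimize $\Lambda$ and fix $t_1\in(0,T)$. Take a curve which travels in time $t_1$ from $x$ to a point at distance $s_*\varepsilon$ from $\partial D$ and then rests. Its energy can be bounded independently of $\varepsilon$. By Theorem 3.1(ii), the lower limit is at least
$$
-t_1\lambda-(T-t_1)\min\Lambda-\eta T .
$$
Let $\eta$ and $t_1$ tend to zero.

(ii) Since $\tau_\varepsilon(\phi)\to0$, we can choose $\varepsilon_j\downarrow0$ such that the numbers $\sigma_j:=(\tau_{\varepsilon_j}(\phi)+\varepsilon_j)^{1/2}$ satisfy
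$$
\varepsilon_{j+1}\le\varepsilon_j/4,\qquad\sigma_{j+1}\le\sigma_j/2,\qquad\sigma_1\le T/8 .
$$
We also take $\varepsilon_1\le T/2$ smaller than the width of a collar of $\partial D$. Theorem 3.1(i) gives
$$
\log p_{\varepsilon_j}(\phi)\le\varepsilon_j^{-2}\big(-\lambda T+C\sigma_j^2\big).
$$

Fix an inward normal geodesic of $\partial D$. During $[0,T/4]$, let $\tilde\phi$ travel along a Lipschitz path from $x$ to the point at height $\varepsilon_1/2$ on this geodesic, staying in $D$ after time $0$. If $x\in\partial D$, let it start with unit speed along the normal at $x$.

Afterwards $\tilde\phi$ descends the geodesic with unit speed, resting for a time $\sigma_j$ at each height $\varepsilon_j/2$. It reaches $\partial D$ before time $T$ and stays there. For large $j$,
$$
\tau_{\varepsilon_j}(\tilde\phi)\le2\sigma_j+C\varepsilon_j\le3\sigma_j .
$$
Put $\kappa=\lambda-\Lambda(\frac12)>0$. Apply Theorem 3.1(ii) with $\eta=\kappa/6$, and recall that $\Lambda\le\lambda$ and $\varepsilon_j\le\sigma_j^2$. We get
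$$
\log p_{\varepsilon_j}(\tilde\phi)\ge\varepsilon_j^{-2}\big(-\lambda T+\tfrac12\kappa\sigma_j-C\sigma_j^2\big).
$$
Thus the logarithm of the ratio is at least $\varepsilon_j^{-2}\sigma_j(\frac12\kappa-C\sigma_j)$. This tends to infinity, because $\sigma_j\to0$ and $\sigma_j\ge\varepsilon_j^{1/2}$. ∎

**Remark 4.1.** The proof of (i) shows that, whatever the drift, the optimal exponential rate is approached by curves which stay at distance $s_*\varepsilon$ from the boundary. Both parts of the theorem remain true for any law whose density with respect to that of $X$ is bounded between two positive constants. A posterior with a reflected diffusion as prior and a bounded log-likelihood therefore has no maximum a posteriori path in the small-ball sense.
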